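# Stability of precessing pairs and necklaces of massive vortices in a binary mixture of Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically which uniformly precessing states of the massive point-vortex model are stable, with no smallness assumption on the core mass. For two vortices with arbitrary masses on opposite sides of a circular box, one 2×2 matrix separates nonlinear stability from exponential instability. For equal masses we obtain all precessing pairs in closed form, a sharp mass bound M_b/M_a ≈ 0.3588 for stable precession, and a tricritical mass beyond which every asymmetric pair is unstable. For a necklace with an even number N of vortices, in any annulus and with any inner circulation, we find the exact stability threshold and prove that it does not depend on the mass. In the disk we also settle every odd N: the mass moves the threshold only for N = 3 and 5, and never stabilizes the necklace. Around a pinned circulation, by contrast, it can.

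## I. Introduction

Quantized vortices govern the rotational response of superfluids, and trapped gases allow them to be followed one at a time. In a binary condensate the minority component can collect in the vortex cores [1]. The cores then have inertia, and the vortices obey second-order equations like those of charges in a magnetic field.

Richaud, Penna, Mayol and Guilleumas [2] proposed this massive point-vortex model and derived the relation between the separation and the precession frequency of a symmetric pair in a circular box. Reference [3] obtained the model variationally, found the two precession frequencies and the largest mass for which they are real, and solved the stability problem for one vortex. Pairs with unequal radii and masses, and their response to small perturbations, were studied in Ref. [4]. Necklaces were constructed in Ref. [5], which left their linear stability open. References [6,7] computed growth rates for selected necklaces and found that the mass mitigates the instability. Rigorous results on the dynamics are available for small masses and short times [8].

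For massless vortices the corresponding problem is classical. Havelock [9] showed that a regular N-gon in a disk is unstable for N ≥ 7, and beyond a critical radius for N ≤ 6. Kurakin [10] treated the nonlinear problem and the annulus. These results do not carry over automatically, because inertia doubles the dimension of phase space. To our knowledge, no stability criterion valid for all masses has been given for pairs or necklaces. We provide such criteria here.

Section II recalls the model. Section III treats pairs. In Sec. IV we write the energy of a perturbed necklace as a sum of squares, which identifies the least stable mode in any annulus. Section V completes the classification in the disk, and Sec. VI contains concluding remarks.

## II. Point-like massive vortices in a circular box

### A. Equations of motion

Consider N singly quantized vortices of the same sign in a fluid of planar mass density ρ_*. We measure lengths in units of the box radius R and time in units of m_aR²/ħ. A core of mass m_j is described by ε_j = m_j/(2πρ_*R²). For equal cores in a disk, ε = M_b/(2NM_a), where M_a and M_b are the total masses of the two components.

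In complex coordinates, with ∇_j = 2∂/∂z̄_j, the model of Refs. [2,3] reads

$$
\varepsilon_j\ddot z_j=i\dot z_j-\nabla_jW,\qquad 
W=-\sum_{j<j'}\ln|z_j-z_{j'}|+\frac12\sum_{j,j'}\ln|1-z_j\bar z_{j'}| .
\tag{1}
$$

### B. Precessing states and their stability

Setting z_j = e^{iΩt}w_j gives

$$
\varepsilon_j\ddot w_j=ib_j\dot w_j-\nabla_jV,\qquad V=W+\frac12\sum_j\Lambda_j|w_j|^2,
\tag{2}
$$

with b_j = 1 − 2ε_jΩ and Λ_j = Ω − ε_jΩ². Precessing states are the critical points of V. Equation (2) conserves

$$
E=\frac12\sum_j\varepsilon_j|\dot w_j|^2+V,\qquad 
J=\sum_j\Big[\varepsilon_j\,\mathrm{Im}(\bar w_j\dot w_j)-\frac{b_j}{2}|w_j|^2\Big].
\tag{3}
$$

For equal masses, b² = 1 − 4εΛ. A configuration with a given Λ can therefore precess if and only if 4εΛ ≤ 1, at the frequencies Ω_± = (1 ± √(1−4εΛ))/(2ε). These have opposite values of b. The reflection w → w̄ reverses b and preserves V, so the slow and fast states have the same stability properties.

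We use three terms.

- A state is **stable** if the circle of its rotated copies is Lyapunov stable under arbitrary small changes of positions and velocities. This holds if some conserved function is stationary there, with a Hessian that is positive definite transversally to the circle.
- It is **unstable** if the linearized equations have an exponentially growing solution. The unstable-manifold theorem then excludes Lyapunov stability.
- It is **spectrally stable** if there is no such solution.

## III. Massive vortex pairs

### A. Arbitrary core masses

For N = 2, with r_j = |w_j|, the relative angle φ enters W only through

$$
\frac12\ln\Big[1+\frac{(1-r_1^2)(1-r_2^2)}{r_1^2+r_2^2-2r_1r_2\cos\varphi}\Big],
$$

which is strictly monotone in cos φ. A vortex at the center cannot be in equilibrium, since the force on it has modulus 1/r − r, where r is the radius of the other vortex. Every precessing pair thus lies on a diameter, say at w_j = x_j with x_j real and nonzero. With j′ denoting the other vortex, equilibrium means

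$$
\Lambda_jx_j=\frac1{x_j-x_{j'}}+\frac{x_{j'}}{1-x_1x_2}+\frac{x_j}{1-x_j^2}.
\tag{4}
$$

Write w_j = x_j + ξ_j + iη_j. By reflection symmetry, the Hessian form of V is ξᵀKξ + K_φ(η₁/x₁ − η₂/x₂)², where

$$
\begin{aligned}
K_{jj}&=\Lambda_j+\frac1{(x_1-x_2)^2}-\frac{x_{j'}^2}{(1-x_1x_2)^2}-\frac{1+x_j^2}{(1-x_j^2)^2},\\
K_{12}&=-\frac1{(x_1-x_2)^2}-\frac1{(1-x_1x_2)^2},\\
K_\varphi&=x_1x_2\Big[\frac1{(1-x_1x_2)^2}-\frac1{(x_1-x_2)^2}\Big].
\end{aligned}
\tag{5}
$$

The sign of K_φ is that of −x₁x₂. Following the energy–momentum method [11], we define

$$
H=K+\frac{vv^{T}}{I_\varepsilon},\qquad v=(b_1x_1,\,b_2x_2)^T,\qquad I_\varepsilon=\varepsilon_1x_1^2+\varepsilon_2x_2^2 .
\tag{6}
$$

**Result 1.** *For arbitrary positive masses, a precessing pair with x₁x₂ < 0 is stable if H is positive definite, and unstable if H has a negative eigenvalue.*

*a. Stability.* On the subspace δJ = 0 we have Σ ε_jx_jη̇_j = v·ξ. The Cauchy–Schwarz inequality gives Σ ε_jη̇_j² ≥ (v·ξ)²/I_ε. The Hessian form of E is therefore at least ξᵀHξ + K_φ(η₁/x₁ − η₂/x₂)² on that subspace.

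If H > 0, the form can vanish there only when ξ = 0, η ∝ x and all velocities are zero, which is a rotation. Hence E + Γ(J − J₀)², with J₀ the unperturbed value of J and Γ large, is a Lyapunov function.

*b. Instability.* Rescale each displacement by √ε_j, and let K̃ and H̃ be K and H in the rescaled variables. With 𝒢 = diag(b_j/ε_j), the linearized equations are

$$
\ddot\xi=-\mathcal G\dot\eta-\tilde K\xi,\qquad \ddot\eta=\mathcal G\dot\xi-h\,ff^{T}\eta .
$$

Here h = K_φ Σ 1/(ε_jx_j²), and f is a unit vector orthogonal to e = (√ε₁x₁, √ε₂x₂)ᵀ/√I_ε. Note that H̃ = K̃ + (𝒢e)(𝒢e)ᵀ. For solutions proportional to e^{λt}, eliminating e·η and f·η gives the characteristic polynomial

$$
\lambda^2(\lambda^2+h)\det F(\lambda),\qquad 
F(\lambda)=\lambda^2+\tilde H+\frac{\lambda^2}{\lambda^2+h}(\mathcal Gf)(\mathcal Gf)^T .
\tag{7}
$$

For x₁x₂ < 0 we have h > 0, so F is real, symmetric and continuous for λ ≥ 0. It equals H̃ at λ = 0 and is positive definite for large λ. A negative eigenvalue of H thus forces det F = 0 at some λ > 0. ∎

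Equation (7) also holds for x₁x₂ > 0, which by the next subsection requires unequal masses. Such a pair is spectrally stable exactly when (λ² + h) det F, a cubic in λ², has three real nonpositive roots.

### B. Mass of the cores and equilibrium distance

Let ε₁ = ε₂ = ε, d = |x₁ − x₂| and I = x₁² + x₂².

**Result 2.** *Up to rotation and exchange of the vortices, the precessing pairs form two families, each existing for 4εΛ ≤ 1.*

*(i) Symmetric pairs, with p = d²/4 and*

$$
\Lambda=\frac{1+3p^2}{2p(1-p^2)} .
\tag{8}
$$

*For every mass they are stable if p < p₂ and unstable if p > p₂, where p₂ ≈ 0.2137 is the real root of 7p³ − 3p² + 5p − 1.*

*(ii) Asymmetric pairs, with x₁x₂ < 0, labeled by s > s_\* = (1+p₂)²/(1−p₂)² ≈ 2.383:*

$$
\Lambda=\frac{(s-1)(s+1)^2}{s^2},\qquad d^2=\frac s\Lambda,\qquad I=2-\frac{s+2}{\Lambda}.
\tag{9}
$$

*They are stable if ε < ε_c(s) and unstable if ε > ε_c(s), where*

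$$
\frac1{\varepsilon_c(s)}=2\Lambda\Big[2+\Big(s-\frac2s-\frac2{s^2}\Big)\frac{s^2-s+2}{s^2+s+4}\Big].
\tag{10}
$$

Equation (8) is the relation of Ref. [2]. The positions in (9) are those of the massless problem, since the mass enters V only through Λ.

*a. Equilibria.* Put x₁ = tanh u₁ and x₂ = −tanh u₂, with u₁ + u₂ > 0. Define X = cosh(u₁+u₂), Y = cosh(u₁−u₂), Σ = X + Y and Δ = X − Y. Then I = 2 − 4(1+XY)/Σ² and, up to a constant,

$$
V=-\frac12\ln(1-X^{-2})-\ln\Sigma+\Lambda\frac{\Delta^2-4}{2\Sigma^2}.
\tag{11}
$$

If u₁ = u₂, Eq. (4) gives (8). Otherwise Σ and Δ are regular coordinates, and stationarity of (11) is equivalent to

$$
\frac{\Lambda\Delta}{\Sigma^2}=\frac1{2X(X^2-1)},\qquad \Sigma^2=\Lambda(4-2X\Delta).
$$

Eliminating Λ leaves Δ = 2/X³. In particular Y < X, so both u_j are positive and x₁x₂ < 0.

The condition Y > 1 reads X³ − 2X² + 2X − 2 > 0. With s = X², this is s > s_*. Substitution, together with d = 2√(s−1)/Σ, yields (9).

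*b. Symmetric pairs.* The eigenvectors of H are (1,1) and (1,−1), and v is parallel to the second. Since K₁₂ < 0, the lower eigenvalue is

$$
K_{11}+K_{12}=\frac{1-5p+3p^2-7p^3}{2p(1+p)(1-p)^2}.
$$

Its numerator is strictly decreasing in p, so Result 1 proves (i).

*c. Asymmetric pairs.* Denoting d/ds by a prime, Eq. (9) gives

$$
\Lambda'=\Lambda\frac{s^2-s+2}{s(s^2-1)}>0,\qquad I'=\frac{s^2+s+4}{\Lambda\,s(s^2-1)}>0 .
$$

Differentiating the equilibrium condition along the family gives Kx′ = −Λ′x. Hence x′ᵀKx′ = −Λ′I′/2 < 0.

On the other hand, ∂²V/∂Δ² > 0 in (11), because the first term is convex in X and Λ > 0. So K has one positive and one negative eigenvalue.

A nonzero vector orthogonal to x is K-orthogonal to x′, so K is positive on it. The rank-one term in (6) annihilates this vector. Therefore H is diagonal in the basis formed by this vector and x′, and its remaining entry is

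$$
x'^THx'=\frac{I'}2\Big[\frac{(1-4\varepsilon\Lambda)\,I'}{2\varepsilon I}-\Lambda'\Big].
$$

This is positive exactly when 1/ε > 4Λ + 2IΛ′/I′, which is (10). Result 1 completes the proof. ∎

Two sharp mass bounds follow, on using M_b/M_a = 4ε.

First, Λ exceeds Λ_* = Λ(s_*) ≈ 2.787 on the asymmetric family and on the symmetric family with p < p₂. Stable pairs therefore exist if

$$
M_b/M_a<1/\Lambda_*\approx0.3588,
\tag{12}
$$

and every precessing pair is unstable above this value. The bound is stricter than the existence bound, about 0.45, of Ref. [3].

Second, every factor in (10) is positive and increasing, so ε_c decreases from ε_c(s_*) ≈ 0.0711 to zero. The value M_b/M_a ≈ 0.2844 is thus a tricritical point. Below it, the symmetric pair passes its stability to the asymmetric family at d ≈ 0.925R. Above it, the whole asymmetric family is unstable.

The parameters of Ref. [2], with M_b/M_a ≈ 0.034, give Λ ≈ 4.35. The inner root of (8), p ≈ 0.12, is stable, and the outer root is unstable.

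## IV. Massive necklaces in an annulus

### A. Energy and equilibrium

We now take N ≥ 2 equal masses in the annulus e^{−D} < |z| < 1, with n quanta of circulation around the inner wall. The case D = ∞ is a disk with a pinned central vortex of charge n, and the plain disk if n = 0.

The map w = e^{−y+iϑ} turns the annulus into a periodic strip. The Dirichlet Green function of the infinite strip is

$$
G(\vartheta;y,y')=\int\frac2\kappa\,\sin\kappa y\,\sin\kappa y'\,e^{-\kappa|\vartheta|}\,d\mu(\kappa).
\tag{13}
$$

The positive measure μ gives weight π/D to each of κ = π/D, 2π/D, …. For D = ∞ it is dκ on (0,∞).

The stream function is the periodized sum of the functions (13), plus the term (n + Σy_j/D)y that fixes the inner circulation. Up to a constant, the energy that replaces W in (1) is

$$
W=\sum_j\Big[\big(n-\tfrac12\big)y_j+u(y_j)\Big]+\frac{(\sum_jy_j)^2}{2D}
+\frac12{\sum_{j,j',m}}'\,G(\vartheta_j-\vartheta_{j'}+2\pi m;y_j,y_{j'}).
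\tag{14}
$$

The prime omits the terms with j = j′ and m = 0. Their regular part is u(y) = ½ ln sin(πy/D), or ½ ln y for D = ∞. The term −y_j/2 arises because the core size is fixed in the z plane. This is the model of Refs. [5,6] in strip coordinates.

A necklace has y_j = y and ϑ_j = ja, where a = 2π/N. Its squared radius is p = e^{−2y}, and it is a critical point of V when

$$
A:=p\Lambda=n-\frac12+\frac{Ny}{D}+u'(y)+2\int\frac{\sin2\kappa y}{e^{\kappa a}-1}\,d\mu .
\tag{15}
$$

### B. Normal modes

Put y_j = y − ρ_j and ϑ_j = ja + θ_j, with indices modulo N. Write S = sin κy and C = cos κy. The last sum in (14) can be rewritten as a sum over j and over m ≥ 1 of the interaction between sites j and j + m. The second-order part of its integrand is

$$
2\kappa e^{-\kappa ma}\Big[\tfrac12S^2(\theta_{j+m}-\theta_j)^2+SC(\theta_{j+m}-\theta_j)(\rho_j+\rho_{j+m})+C^2\rho_j\rho_{j+m}-\tfrac12S^2(\rho_j^2+\rho_{j+m}^2)\Big].
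$$

For modes (ρ_j, θ_j) ∝ e^{ikj}, with k = 2πl/N, the Hessian of V therefore splits into blocks

$$
\mathcal M_k=\begin{pmatrix}\alpha_k& ic_k\\-ic_k&\beta_k\end{pmatrix}.
$$

Defining P_k + iQ_k = 1 + 2Σ_{m≥1} e^{−κma+ikm}, we find

$$
\begin{aligned}
\alpha_k&=2A+u''+\frac ND\delta_{k0}+\int2\kappa\big[C^2(P_k-1)-S^2(P_0-1)\big]d\mu,\\
\beta_k&=\int2\kappa S^2(P_0-P_k)\,d\mu,\qquad c_k=\int2\kappa SC\,Q_k\,d\mu .
\end{aligned}
\tag{16}
$$

These formulas make sense for all real k. It suffices to consider 0 ≤ k ≤ π, since 𝓜_{−k} is the complex conjugate of 𝓜_k. The zero β₀ = c₀ = 0 corresponds to rotations, and β_k > 0 for k ≠ 0.

The linearized equations are εpρ̈_j = −bpθ̇_j − ∂V/∂ρ_j and εpθ̈_j = bpρ̇_j − ∂V/∂θ_j. For time dependence e^{iωt}, set ν = √(εp) ω. The dispersion relation is

$$
\mathcal P_k(\nu):=(\nu^2-\alpha_k)(\nu^2-\beta_k)-(c_k+g\nu)^2=0,
\tag{17}
$$

where g = b√(p/ε). The mass appears only through

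$$
g^2=p/\varepsilon-4A .
\tag{18}
$$

The main step is to compare different modes. Let γ = tanh(κa/2) and τ = tan(k/2). Summing the geometric series gives

$$
P_k-P_\pi=\frac{\gamma(1-\gamma^2)}{\gamma^2+\tau^2},\qquad 
P_0-P_k=\frac{\tau^2(1-\gamma^2)}{\gamma(\gamma^2+\tau^2)},\qquad 
Q_k=\frac{\tau(1-\gamma^2)}{\gamma^2+\tau^2}.
$$

The product of the first two expressions is the square of the third. Introduce the positive measure

$$
d\mu_k=\frac{2\kappa(1-\gamma^2)}{\gamma(\gamma^2+\tau^2)}\,d\mu .
$$

For 0 < k < π we then have

$$
\alpha_k=\alpha_\pi+\int\gamma^2C^2d\mu_k,\qquad c_k=\tau\int\gamma CS\,d\mu_k,\qquad\beta_k=\tau^2\int S^2d\mu_k,
$$

and hence

$$
\sigma_k:=\alpha_k-\frac{c_k^2}{\beta_k}=\alpha_\pi+\min_{t\in\mathbb R}\int(\gamma C-tS)^2\,d\mu_k .
\tag{19}
$$

Since μ_k decreases with k, **σ_k is nonincreasing on (0,π]**, with σ_π = α_π. Equation (16) also gives α₀ > α_k for k ≠ 0. The use of a positive superposition of exponentials to compare lattice modes is borrowed from reflection-positivity arguments [12].

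### C. Stability threshold

From now on α, β, c, σ and 𝒫 without a subscript refer to the mode l = ⌊N/2⌋.

**Result 3.** *In any annulus, for any n, and for every mass at which the necklace exists, the following hold.*

*(i) If σ > 0, the necklace is stable.*

*(ii) If N is even and σ < 0, it is unstable. For even N,*

$$
\sigma=2A+u''(y)-4\int\kappa\Big[\frac{\cos^2\kappa y}{e^{\kappa a}+1}+\frac{\sin^2\kappa y}{e^{\kappa a}-1}\Big]d\mu ,
\tag{20}
$$

*which does not contain the mass.*

*(iii) If N is odd and σ < 0, it is spectrally stable exactly when all the quartics (17) have only real roots. It is unstable whenever α < 0 and*

$$
c^4\le8\beta^3(\beta-\alpha).
\tag{21}
$$

*a. Positive σ.* By (19), every block with k ≠ 0 is positive definite, and α₀ > α ≥ σ > 0. The Hessian of E is thus positive definite transversally to rotations.

*b. Even N.* Here k = π and c = 0, and (16) gives (20). Equation (17) is quadratic in ν², and the product of its roots is αβ < 0. One root ν² is negative.

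*c. Odd N.* The first statement is Eq. (17). For the second we prove a fact that we shall use again:

> If α < β and (21) holds, 𝒫 has exactly two real roots with ν² ≥ β, and both are simple.

For ν > √β let ψ = √((ν²−α)(ν²−β)) and G_± = (−c ± ψ)/ν. Then

$$
\mathcal P=\nu^2(G_+-g)(g-G_-),\qquad \nu^2G_\pm'=c\pm\frac{\nu^4-\alpha\beta}{\psi}.
$$

With x = ν² − β and δ = β − α, we have ν⁴ − αβ = β(x+δ) + ν²x > 0 and ψ² = x(x+δ). Therefore

$$
\Big(\frac{\nu^4-\alpha\beta}{\psi}\Big)^2>\frac{\beta^2\delta}{x}+2\beta x\ge\sqrt{8\beta^3\delta}\ge c^2 .
$$

So G₊ increases strictly from −c/√β to +∞, and G₋ decreases strictly from the same value to −∞. For every g there is exactly one root ν ≥ √β. It is simple, including at ν = √β, where 𝒫′ = 2δ√β. Replacing (ν,g) by (−ν,−g) gives the root ν ≤ −√β.

If α < 0, then 𝒫 < 0 for ν² < β. The other two roots are therefore not real. ∎

For even N this answers the question of Ref. [5]. The mass changes the growth rates, as found in Refs. [6,7], but it cannot move the threshold.

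Moreover, u″ < 0, so (20) is negative whenever A ≤ 0. This includes the shear layer n = −N/2, y = D/2 considered in Ref. [6], for which A = −1/2. For even N it is unstable at every mass and every width of the annulus.

For odd N, note that α is 2n plus a function of the geometry, while β and c do not depend on n. At a given geometry, (i) and (21) thus decide all but finitely many values of n independently of the mass.

## V. Massive necklaces in the disk

### A. Closed form of the normal modes

For D = ∞ and n = 0 the blocks are elementary. Let ϖ = e^{2πi/N} and w_j = √p ϖ^j(1+ζ_j). The linear change of the force −∇_jW in (1), divided by √p ϖ^j, is

$$
\frac1p\sum_{m=1}^{N-1}\frac{\varpi^m\bar\zeta_j-\bar\zeta_{j+m}}{|1-\varpi^m|^2}
+\sum_{m=0}^{N-1}\frac{\varpi^m\zeta_{j+m}+p\varpi^{2m}\bar\zeta_j}{(1-p\varpi^m)^2}.
$$

We expand the second sum in powers of p. In the first we use Σ_m (1 − Re ϖ^{lm})/|1 − ϖ^m|² = L/2, where L = l(N−l). In the variables (ζ, ζ̄), block l becomes

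$$
\begin{pmatrix}A-T_{N-l}&-B_l\\-B_l&A-T_l\end{pmatrix}.
\tag{22}
$$

With q = p^N, its entries are

$$
A=\frac{N-1}2+\frac{Nq}{1-q},\qquad B_l=\frac{L-N+1}2+\frac{Nq(N-1+q)}{(1-q)^2},
$$

$$
T_l=N\sum_{j\ge1,\ j\equiv l\ (\mathrm{mod}\,N)}jp^j=\frac{Np^l\,[\,l+(N-l)q\,]}{(1-q)^2}.
$$

These are, in essence, Havelock's sums [9]. They give β_k − α_k = 2B_l, c_k = (T_l − T_{N−l})/2 and

$$
\alpha_k=N-1-\frac L2-\frac{Nq(N-2+2q)}{(1-q)^2}-\frac{T_l+T_{N-l}}2 .
\tag{23}
$$

As p runs over (0,1), the right side of (23) decreases strictly from N − 1 − L/2 to −∞. For l = ⌊N/2⌋, the initial value is positive exactly when N ≤ 6. In that case let p_N be the unique zero of α. For N = 3 and 5, let p_N⁰ < p_N be the zero of σ, whose uniqueness is shown below.

| N | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| p_N | 0.2137 | 0.3213 | 0.3298 | 0.3461 | 0.2991 |
| p_N⁰ | – | 0.3041 | – | 0.3410 | – |

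The p_N are Havelock's massless thresholds, and the p_N⁰ are the limits of energetic stability found by Kurakin [10].

### B. Stability for every mass

**Result 4.** *Consider a necklace in the plain disk with any mass 0 < ε ≤ p/(4A), precessing at either frequency.*

*(i) For N ≥ 7 it is unstable at every radius.*

*(ii) For N = 2, 4, 6 it is stable if p < p_N and unstable if p > p_N.*

*(iii) For N = 3, 5 it is stable if p < p_N⁰ and unstable if p ≥ p_N. For p_N⁰ < p < p_N it is spectrally stable if and only if*

$$
\varepsilon\le\frac{p}{4A+g_*^2},\qquad 
g_*=\min_{0<t\le\sqrt\alpha}\frac{c-\sqrt{(\alpha-t^2)(\beta-t^2)}}{t}.
\tag{24}
$$

For even N, this follows from Result 3 and Eq. (23). For odd N we proceed in three steps.

*a. Inequality (21) holds at every radius.* With p = e^{−2y},

$$
T_l=-\frac N4\frac{d}{dy}\frac{e^{(N-2l)y}}{\sinh Ny}.
$$

For l = (N−1)/2, define

$$
U=\frac N2(\cosh Ny-\cosh y),\qquad Z=\frac12(\sinh Ny-N\sinh y)\ge0 .
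$$

Substitution in (22) gives

$$
\beta=\frac{U^2-Z^2}{2\sinh^2Ny},\qquad 
c=-\frac N4\frac d{dy}\frac{\sinh y}{\sinh Ny}=\frac{N(U\sinh y-Z\cosh y)}{2\sinh^2Ny}.
\tag{25}
$$

The first form of c shows that c > 0. Next,

$$
e^{-Ny}\ge e^{-y}[1-(N-1)y]\ge\cosh y-N\sinh y ,
$$

and the outer inequality is equivalent to Z ≤ U/N. Since N ≥ 3, it follows that

$$
\beta\ge\frac{4U^2}{9\sinh^2Ny},\qquad c\le\frac{NU\sinh y}{2\sinh^2Ny},\qquad 
\beta-\alpha=2B_l>\frac{N^2}{4\sinh^2Ny}.
$$

Finally, U ≥ (N/2)(cosh 3y − cosh y) ≥ 2N sinh²y. Together these bounds give

$$
\frac{c^4}{8\beta^3(\beta-\alpha)}\le\frac{729}{8192}<1 .
$$

By Result 3, the necklace is unstable whenever α < 0. This proves (i) and the case p > p_N. At p = p_N we have α = 0 and 𝒫(0) = −c² < 0. There is then no real root with ν² < β, and the necklace is again unstable.

*b. The sign of σ for N = 3, 5.* For p < 1/2, the sequence jp^j is decreasing. Hence, for 0 < l < N,

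$$
p\,\frac{dT_l}{dp}\ge T_l>T_0=p\,\frac{dA}{dp}.
$$

The diagonal entries of (22) therefore decrease strictly, while B_l is positive and increasing.

The lowest eigenvalue of (22) is the minimum of its quadratic form over unit vectors with nonnegative entries, so it decreases strictly too. It is positive as p → 0. It is negative at p_N, where the determinant equals −c². Thus σ changes sign exactly once on (0,p_N), and Result 3 gives stability for p < p_N⁰.

*c. The window p_N⁰ < p < p_N.* The mode l = 0 has roots ν² = 0 and ν² = α₀ + g² > 0.

For N = 5 we must also check l = 1. For p ≤ 0.35 we have A > 2, T₁ < 1.81, T₄ < 0.31 and B₁ < 0.11. This block is positive definite, so its frequencies are real.

For the remaining mode, 0 < α < β and c² > αβ. By step *a*, exactly two simple roots have ν² ≥ β, and no root has α < ν² < β. All four roots are therefore real exactly when one lies in [−√α, √α].

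Since 𝒫(0) < 0, this happens exactly when

$$
|c+g\nu|\le\sqrt{(\alpha-\nu^2)(\beta-\nu^2)}
$$

somewhere in that interval. Choosing ν with the sign opposite to that of g, we see that this is the condition |g| ≥ g_*. By (18), it is equivalent to (24). ∎

Across the window, g_* runs from 0 to ∞, so the critical mass goes from the existence limit to zero. Massless triangles and pentagons are spectrally stable throughout the window [9]. In the plain disk, therefore, inertia can destabilize a necklace but can never stabilize one.

### C. Stabilization by the core mass

The last conclusion fails when a circulation is pinned at the center.

Take N = 3, D = ∞ and n large. The pinned vortex adds 2n to α and leaves β and c unchanged, so α vanishes at a value of p that tends to 1 as n → ∞. Equation (25) gives

$$
\frac c\beta=\frac{3\cosh y}{\sinh y\,(9\cosh^2y-\sinh^2y)},
$$

which diverges as p → 1. We can thus assume that c > 16β at the zero of α.

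Choose the mass and the frequency so that g = −c/(2√β), as Eq. (18) allows. Then

$$
\mathcal P(\sqrt\beta)=-\frac{c^2}4<0,\qquad\mathcal P(2\sqrt\beta)=12\beta^2>0,\qquad\mathcal P(4\sqrt\beta)=240\beta^2-c^2<0 .
$$

Hence 𝒫 has four simple real roots. In addition, α₀ > α = 0. Both properties persist when p is increased slightly, which makes α negative.

The massless dispersion relation (c + pω)² = αβ then has nonreal roots. The massless triangle is unstable, while the massive one at the same radius is spectrally stable.

## VI. Concluding remarks

We have extended the equilibrium relation of Ref. [2] to a classification of all precessing pairs of equal massive vortices and of their stability, with an exact criterion for unequal masses. For necklaces, Eq. (19) shows that the mode closest to the alternating one is the first to lose energetic stability in any annulus. This yields the exact threshold for even N and, with the estimates of Sec. V, the Havelock classification in the disk for all N and all masses.

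All statements concern the point-like model, and we have not addressed corrections due to finite core size or sound. Within the model, Lyapunov stability remains undecided exactly at the thresholds, for pairs on the same side of the center, and for spectrally stable odd necklaces with σ < 0. The last of these are saddle points of the energy. By the Kelvin–Tait–Chetaev theorem [13], any linear drag relative to the rotating frame makes them unstable. With such a drag, σ = 0 is the threshold for every N and every mass.
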